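\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cY}{\mathcal{Y}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cH}{\mathcal{H}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}

\title{An All-Order Action for the Nilpotency of the\\ $\mathcal{N}=2$ World Line BRST Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the couplings of the $\mathcal{N}=2$ spinning particle to a matrix-valued vector field in $d\geq4$ dimensions, allowing arbitrary local, Poincar\'e invariant corrections of higher mass dimension to the Yang-Mills BRST operator $Q$. Neither gauge covariance nor hermiticity is assumed. We prove, to all orders in the derivative expansion, that $Q^2=0$ either overdetermines the field or is equivalent, after a field redefinition, to the Euler-Lagrange equation of a local, gauge invariant, single-trace action $S$. This gives a bijection between consistent BRST operators and such actions, each taken up to equivalence. In a normal form for $Q$ the action is a world line correlator, $\delta S=\langle\delta Q\,\Omega,Q^2\Omega\rangle$. The relation between the world line and the Yang-Mills action is the lowest order of this correspondence.
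\end{abstract}

\tableofcontents

\section{Introduction}

In background independent approaches to string field theory, a classical solution is a nilpotent BRST operator, and one looks for an action whose variation is $Q^2$ \cite{HLRS,Witten}. The spinning particle is the simplest system in which this idea can be tested. On the spin one sector of the $\mathcal{N}=2$ world line, the operator $Q(A)$ of \cite{DHS} is nilpotent precisely when $A$ solves the Yang-Mills equation, and $\mathcal{N}=4$ gives the analogous statement for the massless NS-NS fields \cite{BMS}. Nothing in this mechanism explains why the resulting equation should be variational. The operator algebra lacks the required trace, and the operator-state map has a kernel \cite{GMS}.

For the two-derivative theory, several constructions of an action are known. A non-linear extension of the free action was proposed in \cite{GMS}. The Yang-Mills action was written as an expectation value of vertex operators in \cite{Bonezzi}, and the underlying homotopy algebra was obtained from world line operators in \cite{BCH,BCHK}. Cremonini and Sachs \cite{CS}, who name the missing action for $Q^2=0$ as a motivation, obtained the cubic and quartic vertices by integration over supermoduli space. After projection to the Fock space these combine into $\langle A,Q(A)A\rangle$. In each case the equation to be reproduced is already known to be Lagrangian. The world line, however, admits infinitely many further couplings, with any number of momenta and fields, and for these neither the existence of an action nor gauge invariance is evident.

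In this paper we treat all such couplings of a vector field. The only requirement is that $Q^2=0$ should follow from $d$ equations that deform those of Yang-Mills theory. No Noether identity or integrability condition is imposed on them. We show that they then come from a gauge invariant action, which is unique up to field redefinitions and in turn determines $Q$. All corrections can be moved into the spin coupling of the Hamiltonian, and the formula of \cite{CS}, supplied with symmetry factors, then holds to all orders. In particular, a higher-order deformation of the Yang-Mills equation derives from such an action if and only if the $\mathcal{N}=2$ particle can be coupled to it.

The proof rests on two observations. The operator of \cite{DHS} is the Koszul resolution of the Yang-Mills algebra of Connes and Dubois-Violette \cite{CDV}, and the identity $Q\,Q^2=Q^2Q$ supplies a Noether identity for any deformation of it. The obstructions to an action then lie in cyclic homology groups found by Movshev \cite{Movshev} and computed with complete proofs by Herscovich and Solotar \cite{HS}. We take their results as input. The use of cyclic homology to recognize Lagrangian infinitesimal deformations is due to Movshev and Schwarz \cite{Movshev,MS2}, and related theorems on potentials for Calabi-Yau algebras appear in \cite{Ginzburg,BT,VdB}. What we add is the passage from world line nilpotency to a space-time local action at every order, the derivation of gauge covariance, and the classification of the operators $Q$.

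\section{$\mathcal{N}=2$ Spinning Particle}\label{sec:particle}

We work in flat space of dimension $d\geq4$, with complex matrix-valued fields as in \cite{CS}. Wave functions are polynomials in $\psi^\mu,\beta,\gamma,c$. After rescaling the superghosts by phases we have $\bar\psi_\mu=\partial_{\psi^\mu}$, $\bar\gamma=\partial_\beta$ and $b=\partial_c$. The spin one sector, $N_\psi+N_\beta+N_\gamma=1$, consists of the states
\begin{equation}
\Phi=\beta\,C+\psi^\mu a_\mu+c\beta\,f+c\psi^\mu a^*_\mu+\gamma\,f^*+c\gamma\,C^*\,.
\end{equation}
Its BV pairing couples $C$ to $C^*$, $f$ to $f^*$ and $a$ to $a^*$. We normalize it by $\langle\psi\cdot a,\,c\psi\cdot a^*\rangle=\int\tr a^\mu a^*_\mu$. For a background $A_\mu$ we write
\begin{equation}
D_\mu=\partial_\mu+A_\mu\,,\qquad\nabla_\mu=[D_\mu,\cdot\,]\,,\qquad F_{\mu\nu}=[D_\mu,D_\nu]\,,\qquad J_\mu=\nabla^\nu F_{\nu\mu}\,.
\end{equation}

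Given a matrix $K_{\mu\nu}$ of differential operators, let
\begin{equation}\label{QK}
\begin{split}
Q_K&=cH+\bar\gamma\,\psi\cdot D+\gamma\,\bar\psi\cdot D-\gamma\bar\gamma\,b\,,\\
H&=D^2+\psi^\mu\bar\psi^\nu\big(K_{\mu\nu}+D_\mu D_\nu-\eta_{\mu\nu}D^2\big)\,.
\end{split}
\end{equation}
In components,
\begin{equation}
\begin{split}
Q_K\Phi={}&\psi^\mu D_\mu C+c\beta\,D^2C+c\psi^\mu\big(K_{\mu\nu}a^\nu+D_\mu(D\cdot a-f)\big)\\
&+\gamma\,(D\cdot a-f)+c\gamma\,(D^2f^*-D\cdot a^*)\,.
\end{split}
\end{equation}
In the variables $\tilde f=f-D\cdot a$ and $\tilde a^*_\mu=a^*_\mu-D_\mu f^*$ this is the direct sum of
\begin{equation}\label{split}
C\xrightarrow{\;D\;}a\xrightarrow{\;K\;}\tilde a^*\xrightarrow{\;-D\cdot\;}C^*
\qquad\text{and}\qquad\tilde f\xrightarrow{\;-1\;}f^*\,.
\end{equation}
The only non-zero entries of $Q_K^2$ are thus $K_{\mu\nu}D^\nu$ and $-D^\mu K_{\mu\nu}$.

The operator of \cite{DHS,CS}, which we call $Q_{\rm YM}$, has $H=D^2+2\psi^\mu\bar\psi^\nu F_{\mu\nu}$. It corresponds to
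\begin{equation}\label{K0}
K^0_{\mu\nu}=\eta_{\mu\nu}D^2+D_\mu D_\nu-2D_\nu D_\mu\,,\qquad K^0_{\mu\nu}D^\nu=D^\nu K^0_{\nu\mu}=J_\mu\,.
\end{equation}
Any other coefficient of the spin coupling leaves a multiple of $F_{\mu\nu}D^\nu$ in $Q^2$ and so forces $F=0$.

\section{The Deformation Problem}

\subsection{The Operator Algebra}\label{sec:alg}

We consider couplings defined by the same formula for matrices of any size. They form the algebra $\cD$ generated by the commuting $\partial_\mu$ and the non-commuting $A_\mu$, with no further relations. We give both generators weight one, and $O(n)$ stands for terms of weight at least $n$. Formal series in the weight are allowed throughout. The \emph{leading term} of a series is its non-zero term of lowest weight. We need three subalgebras:
\begin{itemize}
\item $\cT$, the gauge covariant operators, freely generated by the $D_\mu$;
\item $\cP$, the polynomials in $A$ and its derivatives;
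\item $\cR=\cT\cap\cP$, the polynomials in $F$ and its covariant derivatives.
\end{itemize}
Thus $\cD$ is the free product $\cT*\CC[\partial]$. By the Poincar\'e-Birkhoff-Witt theorem every $y\in\cD$ has a unique expansion in symmetrized monomials,
\begin{equation}\label{PBW}
y=\sum_\alpha y_\alpha D^\alpha\,,\qquad y_\alpha\in\cP\,,
\end{equation}
and $y\in\cT$ exactly when all $y_\alpha\in\cR$. The commutator with the position operator, $X^\mu=[\,\cdot\,,x^\mu]$, acts on \eqref{PBW} as the ordinary derivative $\partial/\partial D_\mu$. The common kernel of the $X^\mu$ is therefore $\cP$, and they obey the polynomial Poincar\'e lemma.

For a set of equations $E\subset\cP$, let $(E)$ be the two-sided ideal of all sums $\sum y\,E\,y'$ that converge weight by weight. It is closed under such limits, since each weight space is finite-dimensional. An operator lies in $(E)$ exactly when all its coefficients $y_\alpha$ are differential consequences of $E=0$. We put $I_0=(J)$. For $E_\mu=J_\mu+O(4)$ we will often use two elementary facts.

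\emph{Lifting.} Every non-zero homogeneous $i\in I_0$ is the leading term of some $\hat\imath\in(E)$, obtained by replacing $J$ with $E$. If $i\in\cP$ we can take $\hat\imath\in\cP$, and if $i$ and $E$ lie in $\cR$ we can take $\hat\imath\in\cR$.

\emph{Change of generators.} If $E'_\mu=J_\mu+O(4)$ lies in $(E)$, then $(E')=(E)$. Indeed, the $J_\mu$ are linearly independent, so $E'=(1+N)E$, where $N$ consists of left and right multiplications that raise the weight. The geometric series inverts $1+N$.

\subsection{Consistent Deformations}

Assign the weights $0,1,2,3,2,4$ to $C,a,f,a^*,f^*,C^*$. An entry of $Q_{\rm YM}$ from a component of weight $u$ to one of weight $v$ then has weight $v-u$. We say that a matrix over $\cD$ has \emph{order} $k$ if these entries have weight $v-u+k$. A \emph{deformation} is any Lorentz invariant operator of ghost number one of the form
\begin{equation}
Q=Q_{\rm YM}+(\text{terms of order}\geq1)\,.
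\end{equation}
Parity violating terms are allowed.

The equations $Q^2=0$ generate an ideal $I_Q$, the smallest ideal $(E)$ with $E\subset\cP$ that contains the entries of $Q^2$. Among these equations is the Lorentz vector
\begin{equation}
E^Q_\mu=J_\mu+O(4)\,,
\end{equation}
defined as the coefficient with $\alpha=0$ in the entry $C\to a^*$ of $Q^2$. In general there are infinitely many others.

Three operations leave the physical content unchanged:
\begin{itemize}
\item similarity transformations $Q\to gQg^{-1}$, with $g=1+(\text{order}\geq1)$ of ghost number zero;
\item addition of terms of order $\geq1$ whose entries lie in $I_Q$;
\item field redefinitions $A_\mu\to A_\mu+\xi_\mu$, with $\xi_\mu\in\cP$ and $\xi_\mu=O(2)$.
\end{itemize}
All three are required to respect Lorentz invariance. Operators related by them are called \emph{equivalent}, and a field redefinition is called gauge covariant if $\xi_\mu\in\cR$.

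On the space-time side, we call an action $S$ \emph{admissible} if $\delta S=\int\tr\delta A^\mu\cE_\mu$ for a Lorentz vector $\cE$ with
\begin{equation}\label{adm}
\cE_\mu\in\cR\,,\qquad\cE_\mu=J_\mu+O(4)\,,\qquad\nabla^\mu\cE_\mu=0\,.
\end{equation}
The last condition expresses gauge invariance. This class contains $\int\tr(-\frac14F_{\mu\nu}F^{\mu\nu}+z)$ for every scalar $z=O(5)$ in $\cR$.

\medskip\noindent\textbf{Theorem.} \emph{To each admissible action there is associated an operator $Q_S$ of the form \eqref{QK}, defined by \eqref{KS} below, from which $S$ is recovered by \eqref{main}. For any deformation $Q$ the following are equivalent:
\begin{enumerate}
\item[(a)] The entries of $Q^2$ lie in $(E)$ for some $E_\mu=J_\mu+O(4)$ in $\cP$.
\item[(b)] The leading term of every non-zero element of $I_Q$ lies in $I_0$.
\item[(c)] After a field redefinition, $I_Q=(\cE)$ for an admissible action.
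\item[(d)] $Q$ is obtained from some $Q_S$ by the three operations above.
\end{enumerate}
Call such $Q$ consistent. The map $S\mapsto Q_S$ is a bijection from admissible actions modulo gauge covariant field redefinitions to equivalence classes of consistent deformations. If the entries of $Q$ lie in $\cT$, no field redefinition is needed in (c).}
\medskip

Condition (b) describes the alternative. Multiply the terms of order $k$ by $\ell^k$ and look for a solution $A_0+\ell A_1+\cdots$ of $Q^2=0$. All leading terms of $I_Q$ must vanish on $A_0$. If (b) fails, $A_0$ is subject to an equation that does not follow from $J=0$, so the system is overdetermined. This happens for $K_{\mu\nu}=K^0_{\mu\nu}+\ell^2\eta_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}$. There $Q^2=0$ implies $F_{\rho\sigma}F^{\rho\sigma}=0$, which fails for a generic constant abelian field.

\subsection{The Yang-Mills Algebra}

Let $\cY$ be the quotient of $\cT$ by the relations $J_\mu=0$. Its Koszul-Tate complex $\cK$ is the free algebra on $D_\mu,\theta_\mu,\tau$, of weights $1,3,4$ and antifield numbers $0,1,2$, with the odd differential
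\begin{equation}
\sigma D_\mu=0\,,\qquad\sigma\theta_\mu=J_\mu\,,\qquad\sigma\tau=D^\mu\theta_\mu-\theta_\mu D^\mu\,.
\end{equation}
We write $\Tr$ for the projection onto the complex of graded cyclic words, $\cC=\cK/(\CC+[\cK,\cK])$. A subscript on these spaces denotes the antifield number. We use the following published results, valid for $d\geq3$.
\begin{enumerate}
\item[(Y1)] The sequence $0\to\cY\xrightarrow{D}\cY^d\xrightarrow{K^0}\cY^d\xrightarrow{D}\cY\to\CC\to0$ is exact, whether the matrices act on rows from the right or on columns from the left \cite[Theorem 1]{CDV}.
\item[(Y2)] The complex $\cK$ has no homology in positive antifield number \cite{MS1,Ginzburg}. It is the minimal free model of $\cY$, whose generators are read off from (Y1).
\item[(Y3)] The centre of $\cY$ is $\CC$. Its outer derivations are the dilatation, the Lorentz rotations and the $X^\mu$, so every derivation that raises the weight is inner \cite[Theorem 1]{HS}.
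\item[(Y4)] The homology $\cH_j$ of $\cC$ is the reduced cyclic homology of $\cY$ \cite{FT}. The group $\cH_1$ is concentrated in weights $3$ and $4$, $\cH_2$ is one-dimensional of weight $4$, and $\cH_j=0$ for $j\geq3$ \cite[Theorem 1.1]{HS}.
\end{enumerate}
Comparison with \eqref{split} shows that (Y1) is the complex defined by $Q_{\rm YM}$, with the auxiliary pair removed. To include non-covariant operators we note that, as a $\cY$-bimodule,
\begin{equation}\label{Yprime}
\cY':=\cD/I_0=\cY*\CC[\partial]=\cY\oplus(\cY\otimes U\otimes\cY)\,,
\end{equation}
where $U$ is spanned by the alternating words that begin and end with a non-constant monomial in $\partial$. By the K\"unneth formula, (Y2) also holds for $\cK'=\cK*\CC[\partial]$.

\medskip\noindent\textbf{Remark:} Every element chosen below is, weight by weight, a preimage under an equivariant linear map of finite-dimensional Lorentz representations. By complete reducibility we can choose it to transform as its indices indicate, and we always do so.

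\section{The Action}\label{sec:action}

\subsection{Cyclic Words}\label{sec:cyc}

We first show that every solution of \eqref{adm} comes from an action. The gradient $e_\mu\in\cT$ of a cyclic word $s$ in the $D_\mu$ is defined by $\delta s=\Tr(\delta D^\mu e_\mu)$, with $\delta D^\mu$ a new letter. Taking $\delta D=[D,\lambda]$ gives $\nabla\cdot e=0$. Conversely, if $e$ has weight $n-1$ and $\nabla\cdot e=0$, then $D^\mu e_\mu=e_\mu D^\mu$. This says that $D\cdot e$ is invariant under cyclic rotation of its $n$ letters, so $e$ is the gradient of $\frac1n\Tr D\cdot e$. This criterion is standard \cite{Ginzburg}. It shows that $\cE$ is the gradient of the potential
\begin{equation}\label{pot}
s=\sum_n\frac1n\Tr w_n\,,\qquad w=D^\mu\cE_\mu\,,
\end{equation}
where $w_n$ is the part of weight $n$. Taking gradients commutes with $X^\mu$, so the condition $\cE_\mu\in\cR$ is equivalent to $X^\mu s=0$.

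To pass to space-time, insert plane waves $\epsilon_je^{ik_jx}$, with $j=1,\dots,m$ and $\sum k_j=0$, into $\int\tr A^\mu\cE_\mu$ in this colour order. Since $\cE_\mu$ is a multiplication operator, we may evaluate it on $e^{ipx}$ for any $p$. The vertex $V(1,\dots,m)$ is then obtained by summing over the following replacements in $w$. The first letter becomes $\epsilon_1$, some $m-1$ later letters become $\epsilon_2,\dots,\epsilon_m$ in this order, and each remaining letter in the gap after $\epsilon_j$ becomes $iP_j$, where $P_j=p+k_{j+1}+\dots+k_m$.

Because $w$ is cyclic, this sum is unchanged by a cyclic shift of the pairs $(\epsilon_j,P_j)$. The shifted sum is $V(2,\dots,m,1)$, evaluated with $P_1$ in place of $p$. Hence $V$ is cyclically symmetric, and
\begin{equation}\label{Sloc}
S[A]=\int_0^1dt\int d^dx\,\tr A^\mu\cE_\mu(tA)
\qquad\text{satisfies}\qquad\delta S=\int d^dx\,\tr\delta A^\mu\cE_\mu\,.
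\end{equation}

Since $\nabla_\mu$ is a commutator, integration by parts holds under $\Tr$ just as under $\int\tr$. A gauge covariant field redefinition $\chi$ therefore changes the gradients of $s$ and of $S$ by the same chain rule. In particular $\chi(S)$ is admissible, and its equations generate the ideal $\chi((\cE))$.

\subsection{The World Line Correlator}

Every word in $\cT$ of positive weight has a last letter. There is thus a unique matrix $K^S$ over $\cT$ with
\begin{equation}\label{KS}
\cE_\mu=K^S_{\mu\nu}D^\nu\,,\qquad\text{and we set}\qquad Q_S=Q_{K^S}\,.
\end{equation}
Its leading term is $K^0$. Removing the last letter from $D^\mu K^S_{\mu\nu}D^\nu=D^\mu\cE_\mu=\cE_\nu D^\nu$ gives $D^\mu K^S_{\mu\nu}=\cE_\nu$. Hence, off shell,
\begin{equation}\label{QS2}
Q_S^2\,\Phi=c\psi^\mu\,\cE_\mu C-c\gamma\,\cE_\mu a^\mu\,.
\end{equation}
So $Q_S$ satisfies (a). Each of the three operations preserves (a), which proves (d)$\Rightarrow$(a).

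Let $\Omega=\beta\,\mathbf 1$ be the constant ghost state, on which the operator-state map is based. The state $\Phi_A=Q_S\Omega$ has the components $a=A$ and $f=D\cdot A$. From \eqref{QS2} and \eqref{Sloc} we obtain
\begin{equation}\label{main}
\delta S=\langle\delta Q_S\,\Omega,\,Q_S^2\,\Omega\rangle\,,\qquad
S[A]=\int_0^1\frac{dt}{t}\,\big\langle\Phi_{tA},\,Q_S(tA)\,\Phi_{tA}\big\rangle\,.
\end{equation}
For $Q_{\rm YM}$, the integrand at $t=1$ is the correlator found in \cite{CS}, up to normalization and the auxiliary field. The integral supplies the factor $1/m$ for the vertex with $m$ fields. Moreover, by \eqref{split} the only non-zero entry of $Q_S^3$ is $-w$. The potential \eqref{pot} can therefore be written as
\begin{equation}\label{cubic}
s=-\sum_n\frac1n\Tr\big(Q_S^3\big)_n\,,
\end{equation}
which is the world line counterpart of the purely cubic action of \cite{HLRS}.

As an example, add $\frac{\ell^2}{3}\tr F_\mu{}^\nu F_\nu{}^\rho F_\rho{}^\mu$ to the Yang-Mills Lagrangian. Then $\cE_\mu=\nabla^\nu(F_{\nu\mu}+\ell^2G_{\nu\mu})$ with $G_{\mu\nu}=[F_{\mu\rho},F^\rho{}_\nu]$. Writing $\phi_{\mu\nu}=D_\mu a_\nu-D_\nu a_\mu$, the Hamiltonian in $Q_S$ acts on the vector as
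\begin{equation}
(Ha)_\mu=D^2a_\mu+2F_{\mu\nu}a^\nu+\ell^2\Big(D^\nu\big(F_{\nu\rho}\phi^\rho{}_\mu-F_{\mu\rho}\phi^\rho{}_\nu\big)+G_{\mu\nu}a^\nu\Big)\,.
\end{equation}
With this choice \eqref{QS2} holds exactly in $\ell$.

\section{Interactions}

That a gauge theory defines a nilpotent operator on its solutions is to be expected. We now prove the converse, (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d).

\subsection{Removing the Auxiliary Fields}

Write an arbitrary deformation in the variables of \eqref{split}. The entry $\tilde f\to f^*$ is $-1+O(1)$ and hence invertible. Row and column operations set it to $-1$ and remove the entries $a\to f^*$ and $\tilde f\to\tilde a^*$. They form a similarity transformation, which does not change $I_Q$.

The entries $C\to\tilde f$ and $f^*\to C^*$ of $Q$ are now, up to sign, the entries $C\to f^*$ and $\tilde f\to C^*$ of $Q^2$. They lie in $I_Q$. Modulo $I_Q$ we are left with the trivial pair and a sequence
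\begin{equation}\label{reduced}
C\xrightarrow{\;q\;}a\xrightarrow{\;K\;}\tilde a^*\xrightarrow{\;-\bar q\;}C^*\,,\qquad q,\bar q=D+O(2)\,,\qquad K=K^0+O(3)\,.
\end{equation}
The products $r_\mu=K_{\mu\nu}q^\nu$ and $l_\nu=\bar q^\mu K_{\mu\nu}$ lie in $I_Q$, and both have leading term $J$.

\subsection{The Noether Identity}

Assume (a). Then $(E^Q)\subset I_Q\subset(E)$, and a change of generators gives $I_Q=(E)$. Associativity of $Q^3$ yields
\begin{equation}\label{noether}
\bar q^\mu r_\mu=l_\mu q^\mu\,.
\end{equation}
We use this to deform the differential of $\cK'$. Let $\sigma_E$ vanish on $\cD$ and put $\sigma_E\theta_\mu=E_\mu$, so that $I_Q=\sigma_E\cK'_1$. There are $\rho_\mu$ and $\lambda_\mu$ in $\cK'_1$, both of the form $\theta_\mu+O(4)$, with $\sigma_E\rho=r$ and $\sigma_E\lambda=l$. Set
\begin{equation}
\sigma_E\tau=\bar q^\mu\rho_\mu-\lambda_\mu q^\mu\,.
\end{equation}
Then $\sigma_E^2=0$ by \eqref{noether}, and $\sigma_E-\sigma$ raises the weight.

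Let $z=\sigma_Eu$ be a non-zero element of $I_Q$, and let $u_0$ be the leading term of $u$. If $\sigma u_0\neq0$, then $\sigma u_0$ is the leading term of $z$, and it lies in $I_0$. Otherwise $u_0=\sigma v$ by (Y2), and we replace $u$ with $u-\sigma_Ev$. This leaves $z$ unchanged and raises the weight of $u_0$. That weight cannot exceed the weight of the leading term of $z$, so the process stops. This proves (b).

\subsection{Gauge Covariance}

Denote the linearization of $J$ by
\begin{equation}
J'(\xi)_\mu=\nabla^\nu(\nabla_\nu\xi_\mu-\nabla_\mu\xi_\nu)+[\xi^\nu,F_{\nu\mu}]\,.
\end{equation}
It obeys $J'(\nabla\lambda)=[J,\lambda]$ and $\nabla\cdot J'(\xi)=[J_\mu,\xi^\mu]$. Non-covariant terms are measured on shell by $M=\cY'/\cY$, on which we get a complex
\begin{equation}\label{Mseq}
0\to M\xrightarrow{\;\nabla\;}M^d\xrightarrow{\;J'\;}M^d\xrightarrow{\;\nabla\cdot\;}M\,.
\end{equation}
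By \eqref{Yprime}, $M=\cY\otimes U\otimes\cY$. Filter it by the weight of the right factor. The parts of the three maps that preserve this weight are left multiplication by $D$, $K^0$ and $D$, which form an exact sequence by (Y1). The filtration is finite at each total weight, so \eqref{Mseq} is exact.

We need exactness for functions of the fields, that is, on the common kernel $M_0$ of the $X^\mu$. By \eqref{PBW}, $M=M_0\otimes\CC[D]$ with $M_0=\cP/(\cR+I_0\cap\cP)$, and the $X^\mu$ commute with the maps in \eqref{Mseq}. If $\nabla\lambda\in M_0^d$, then $\lambda\in M_0$ because $\nabla$ is injective. If $J'(\xi)\in M_0^d$, then $X^\nu\xi=\nabla\lambda^\nu$ for some $\lambda^\nu$, and injectivity gives $X^\mu\lambda^\nu=X^\nu\lambda^\mu$. Hence $\lambda^\nu=X^\nu\lambda$, and $\xi-\nabla\lambda$ lies in $M_0^d$ and has the same image as $\xi$. We have shown:
\begin{enumerate}
\item[(L1)] If $e_\mu\in\cP$ and $\nabla\cdot e\in I_0$, then $e\equiv J'(\xi)+e'$ modulo $I_0$, with $\xi_\mu\in\cP$ and $e'_\mu\in\cR$.
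\item[(L2)] If $\xi_\mu\in\cP$ and $J'(\xi)_\mu\in\cR+I_0$, then $\xi\equiv\nabla\lambda+\xi'$ modulo $I_0$, with $\lambda\in\cP$ and $\xi'_\mu\in\cR$.
\end{enumerate}

\subsection{Conserved Currents}

The next step promotes conservation on shell to conservation off shell:
\begin{enumerate}
\item[(L3)] Let $e_\mu\in\cR$ be a Lorentz vector of weight $n-1\geq4$ with $\nabla\cdot e\in I_0$. Then $\nabla\cdot(e-i)=0$ for some $i_\mu\in I_0\cap\cR$.
\end{enumerate}
Let $\cR_j\subset\cK_j$ consist of the polynomials in $F,\theta,\tau$ and their covariant derivatives, so that $I_0\cap\cR=\sigma\cR_1$. Extend $X^\mu$ by $X^\mu\theta=X^\mu\tau=0$, and call a cyclic word \emph{invariant} if it is a Lorentz scalar annihilated by all $X^\mu$. In appendix~\ref{app} we prove:
\begin{enumerate}
\item[($*$)] For $j=0,1$, every invariant boundary in $\cC_j$ of weight $n\geq5$ equals $\sigma\Tr v$ with $v\in\cR_{j+1}$.
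\end{enumerate}

Write $\nabla\cdot e=\sigma u$ with $u\in\cR_1$. Then $\Tr u$ is an invariant cycle of weight $n\geq5$, and it is a boundary by (Y4). By ($*$) we can subtract some $\sigma v$ from $u$ so that $\Tr u=0$. This does not change $\sigma u$.

It remains to see that such a $u$ is a covariant divergence. For $x\in\cR$ and $y\in\cR_1$, the commutator $[x,y]$ lies in $\nabla^\mu\cR_1$. This is clear when $x$ is a nested commutator of the $D_\mu$, since $[x,\cdot\,]$ is then a polynomial in the $\nabla_\mu$ without constant term. It extends to products by
\[
[x_1x_2,y]=[x_1,x_2y]+[x_2,yx_1]\,.
\]
Modulo divergences we may therefore rotate the factor containing $\theta$ to the right and integrate by parts:
\begin{equation}
u=\zeta^\mu\theta_\mu+\nabla^\mu m_\mu\,,\qquad\zeta_\mu\in\cR\,,\quad m_\mu\in\cR_1\,.
\end{equation}
A cyclic word with a single $\theta$ can be cut open at that letter, so $\Tr u=0$ forces $\zeta=0$. Applying $\sigma$ proves (L3), with $i=\sigma m$.

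\subsection{All Orders}

Assume (b), which is preserved by field redefinitions. Suppose that for some $n\geq5$ the ideal $I_Q$ contains a Lorentz vector
\begin{equation}\label{ind}
E=\cE^{<}+e+O(n)
\end{equation}
with components in $\cP$. Here $\cE^{<}$ satisfies \eqref{adm} and has terms of weight at most $n-2$, while $e$ has weight $n-1$. For $n=5$ we take $E=E^Q$ and $\cE^{<}=J$.

The element $\nabla\cdot E=\nabla\cdot e+O(n+1)$ lies in $I_Q$, so $\nabla\cdot e\in I_0$ by (b). Apply (L1). Since $\nabla\cdot J'(\xi)\in I_0$, we can then apply (L3) to $e'$, and we find
\begin{equation}
e=J'(\xi)+e''+i\,,\qquad e''_\mu\in\cR\,,\quad\nabla\cdot e''=0\,,\quad i_\mu\in I_0\cap\cP\,,
\end{equation}
with $\xi$ of weight $n-3$. The redefinition $A\to A-\xi$ changes $E$ by $-J'(\xi)+O(n)$. Subtracting a lift of $i$ in the transformed ideal removes $i$. We arrive at \eqref{ind} for $n+1$, with $\cE^{<}+e''$ in place of $\cE^{<}$.

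The weights of these changes increase with $n$, so both the redefinitions and the vectors $E$ converge. In the new variables $I_Q$ contains a solution $\cE$ of \eqref{adm}. By (b), the leading term of any element of $I_Q$ can be cancelled by subtracting a lift in $(\cE)$, and iteration gives $I_Q=(\cE)$. Together with \eqref{Sloc} this proves (c).

If the entries of $Q$ lie in $\cT$, then $E^Q$ and all lifts lie in $\cR$. We can then take $\xi=0$ at every step.

\subsection{Normal Form of the BRST Operator}\label{sec:normal}

Assume (c) and perform the redefinition, so that $I_Q=(\cE)$. Then (a) and hence (b) hold. We compare $(q,K,\bar q)$ in \eqref{reduced} with $(D,K^S,D)$. Suppose that they first differ at order $k\geq1$, by $(x,y,z)$. Both $Kq-K^SD$ and $\bar qK-DK^S$ lie in $I_Q$, so (b) gives
\begin{equation}\label{cocycle}
K^0x+yD=0\,,\qquad zK^0+Dy=0\qquad\text{in }\cY'\,.
\end{equation}
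A similarity transformation with blocks $1+g_0,\dots,1+g_3$ on $C,a,\tilde a^*,C^*$, where the $g_i$ have weight $k$, shifts $(x,y,z)$ by
\begin{equation}
\big(g_1D-Dg_0\,,\;\;g_2K^0-K^0g_1\,,\;\;g_3D-Dg_2\big)\,.
\end{equation}

We remove the three differences in turn, modulo $I_0$. First project \eqref{cocycle} to the left module $\cY'/\sum_\mu\cY'D_\mu=\CC\oplus(\cY\otimes U)$. The image of $x$ has positive weight and is annihilated by $K^0$. By (Y1) for columns, $x=Dg_0-g_1D$ for some $g_0,g_1$, so we can set $x=0$. Now $yD=0$. Since $\cY'$ is a free right $\cY$-module, (Y1) for rows gives $y=-g_2K^0$, and we can set $y=0$. Finally $zK^0=0$ gives $z=-g_3D$ in the same way.

The remaining differences lie in $I_0$ and are removed by subtracting lifts in $I_Q$. By induction on $k$ we obtain a similarity transformation with $gQg^{-1}\equiv Q_S$ modulo $I_Q$, which proves (d). In particular, the supercharges of a consistent world line can always be taken to be minimally coupled.

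\section{Uniqueness of the Action}

The construction of $S$ involved many choices. We now show that they amount to field redefinitions, off shell and to all orders.

\subsection{Terms with Trivial Variation}

We need one more statement:
\begin{enumerate}
\item[(L4)] Let $e_\mu\in I_0\cap\cR$ be a Lorentz vector of weight $n-1\geq4$ with $\nabla\cdot e=0$. Then $e$ is the gradient of $\Tr\zeta\cdot J$ for some $\zeta_\mu\in I_0\cap\cR$.
\end{enumerate}
By section~\ref{sec:cyc}, $e$ is the gradient of the invariant word $\frac1n\Tr D\cdot e$. This word is a boundary because $e_\mu\in I_0$. By ($*$) and integration by parts it equals $\Tr\zeta\cdot J$, with $\zeta_\mu\in\cR$ of weight $n-3$.

Vary this expression. The variation of $\zeta$ contributes an element of $I_0$ to the gradient. The variation of $J$ contributes $J'(\zeta)$, since $J'$ is the second variation of $-\frac14\Tr F^2$ and hence symmetric. Thus $J'(\zeta)\equiv e\equiv0$ modulo $I_0$, and $D\mapsto\zeta$ defines a derivation of $\cY$ of weight $n-4>0$.

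By (Y3), $\zeta=\nabla\lambda$ in $\cY$ for a scalar $\lambda$. As $X^\nu\zeta=0$, the elements $X^\nu\lambda$ are central in $\cY$. They form a constant Lorentz vector and so vanish. By \eqref{PBW} we may therefore represent $\lambda$ by an element of $\cR$. Since $\Tr\nabla\lambda\cdot J=0$, replacing $\zeta$ with $\zeta-\nabla\lambda$ proves (L4).

\subsection{The Bijection}

Let $S$ and $\tilde S$ be admissible. If $\tilde S=\chi(S)$ for a gauge covariant $\chi$, then $\chi(Q_S)$ and $Q_{\tilde S}$ have the same ideal. They are equivalent by section~\ref{sec:normal}.

Conversely, suppose that $Q_S$ and $Q_{\tilde S}$ are equivalent. The first two operations leave the ideal of a consistent deformation unchanged, so some field redefinition $\varphi$ maps $(\cE)$ onto $(\tilde\cE)$. Assume inductively that
\begin{equation}\label{ind2}
\varphi(A)=A+\xi+O(n-2)\,,\qquad\tilde\cE=\cE+e+O(n)\,,
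\end{equation}
with $\xi$ of weight $n-3$ and $e$ of weight $n-1$. This holds for $n=5$. Since $\tilde\cE-\varphi(\cE)$ lies in $(\tilde\cE)$, property (b) for $Q_{\tilde S}$ gives
\begin{equation}\label{exi}
e\equiv J'(\xi)\quad\text{modulo }I_0\,.
\end{equation}
By (L2), $\xi=\nabla\lambda+\xi'+i$ with $\xi'_\mu\in\cR$ and $i_\mu\in I_0\cap\cP$.

The redefinitions $D\to e^{\lambda}De^{-\lambda}$ and $A\to A-\hat\imath$, with $\hat\imath\in(\cE)$, both preserve $(\cE)$. Composing $\varphi$ with them reduces $\xi$ to $\xi'$. Now let $\chi$ be the gauge covariant redefinition $A\to A+\xi'$, and replace $S$ with $\chi(S)$ and $\varphi$ with $\varphi\chi^{-1}$. This sets $\xi=0$.

The new $e$ lies in $I_0$ by \eqref{exi}, and it is conserved by \eqref{adm}. Take $\zeta$ from (L4) and lift it to $\hat\zeta\in(\cE)\cap\cR$. The redefinition $A\to A+\hat\zeta$ preserves $(\cE)$ and changes the potential of $S$ by $\Tr\zeta\cdot J+O(n+1)$. Applying it to $S$ sets $e=0$, so \eqref{ind2} holds for $n+1$.

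The redefinitions applied to $S$ are all gauge covariant, and their composition converges and takes $S$ to $\tilde S$. This completes the proof of the theorem.

\section{Discussion}

We have shown that deforming the BRST operator of the $\mathcal{N}=2$ particle by higher-order couplings to a vector field is the same problem as deforming the single-trace Yang-Mills action. Once $Q^2=0$ is required not to overdetermine the field, gauge invariance and the action principle both follow. The action classifies the operator and is computed from its normal form by \eqref{main}. The equivalence found in \cite{CS} for $Q_{\rm YM}$ thus extends to every consistent coupling. In particular, the spin one Fock space accommodates any gauge invariant single-trace series of $\alpha'$ corrections, with no need for higher form fields or massive states.

Nilpotency alone would not give this conclusion. For a constant vector $v$, take
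\[
q=D\,,\qquad K_{\mu\nu}=K^0_{\mu\nu}+\eta_{\mu\nu}\,v\cdot D-D_\mu v_\nu\,,\qquad\bar q=D+v
\]
in the sequence \eqref{reduced}. Then $r_\mu=l_\mu=J_\mu+v^\nu F_{\nu\mu}$, which is one of the non-Lagrangian deformations of the Yang-Mills algebra found in \cite{Movshev}. It breaks Lorentz invariance and lowers the weight, so it lies outside our class.

The scope of the result is as follows. The classification concerns formal derivative expansions in flat space, with couplings that do not depend on the size of the matrices. The action is varied with respect to the field on which $Q$ depends. We have not constructed a functional of an unconstrained operator, and the trace in \eqref{cubic} acts on a single entry of $Q^3$. A trace on the whole operator algebra would annihilate $Q^3$, which is a commutator with the ghost number operator.

Two questions remain open. One is whether $K^S$ can be obtained from an integral over supermoduli space, as $K^0$ was in \cite{CS}. The other is the extension to the $\mathcal{N}=4$ world line \cite{BMS}. The identity \eqref{noether} uses only associativity, but the rest of the argument would need gravitational counterparts of (Y1)--(Y4).

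\appendix

\section{No Explicit Momenta}\label{app}

Here we prove ($*$), which ensures that the primitives provided by cyclic homology are functions of the fields rather than differential operators.

Let $N$ be a graded Lorentz representation on which the $X^\mu$ act. Introduce anticommuting variables $\vartheta_\mu$ of weight one. Denote by $h^p(N)$ the cohomology of $\vartheta_\mu X^\mu$ on the Lorentz invariant part of $N\otimes\Lambda^p[\vartheta]$, at a fixed total weight $n\geq5$. Then $h^0(N)$ is the space of invariant elements of weight $n$, and $h^p=0$ for $p>d$. By complete reducibility, short exact sequences induce long exact sequences.

The expansion \eqref{PBW} holds in $\cK_j$ with coefficients in $\cR_j$. Hence $h^p(\cK_j)=0$ for $p\geq1$, and $h^0(\cK_j)\subset\cR_j$. For $j\geq1$ the map $\Tr:\cK_j\to\cC_j$ has a section: cut the cyclic word in front of each letter $\theta$ or $\tau$ and average, with Koszul signs. This section is Lorentz equivariant. It commutes with $X^\mu$, which only deletes letters $D$. Therefore
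\begin{equation}\label{acyc}
h^p(\cC_j)=0\quad(p\geq1)\,,\qquad h^0(\cC_j)\subset\Tr\cR_j\,,\qquad\text{for }j\geq1\,.
\end{equation}

Since $X^\mu$ commutes with $\sigma$, it acts on the cycles $Z_j$ and boundaries $B_j$ of $\cC$, and on the exact sequences
\begin{equation}\label{ses}
0\to Z_{j+1}\to\cC_{j+1}\xrightarrow{\;\sigma\;}B_j\to0\,,\qquad0\to B_j\to Z_j\to\cH_j\to0\,.
\end{equation}
The first sequence and \eqref{acyc} give
\begin{equation}\label{shift}
h^p(B_j)\cong h^{p+1}(Z_{j+1})\,,\qquad p\geq1\,.
\end{equation}
By (Y4), $Z_j=B_j$ for $j\geq3$. Iterating \eqref{shift} until the degree exceeds $d$, we find $h^p(B_2)=0$ for all $p\geq1$.

The space $\cH_2$ is a single scalar, and there is no invariant vector or two-form. So $h^1(\cH_2)=h^2(\cH_2)=0$, and the second sequence in \eqref{ses} gives
\begin{equation}
h^1(Z_2)=h^2(Z_2)=0\,.
\end{equation}
By \eqref{shift} it follows that $h^1(B_1)=0$.

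Next, by (Y4) the group $h^1(\cH_1)$ could be non-zero only for $n=5$. The part of $\cC_1$ of weight four is spanned by the words $\Tr D_\mu\theta_\nu$, so a cochain would be an invariant tensor of rank three. There is none for $d\geq4$. Hence $h^1(\cH_1)=0$, and the second sequence gives $h^1(Z_1)=0$.

We have shown that $h^1(Z_{j+1})=0$ for $j=0,1$. By the first sequence in \eqref{ses}, the map $\sigma:h^0(\cC_{j+1})\to h^0(B_j)$ is onto. Together with \eqref{acyc} this is ($*$).

\end{document}
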